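\documentclass{amsart}

\def\PSL{\operatorname{PSL}}
\def\AGL{\operatorname{AGL}}
\def\Aut{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large automorphism groups in genus $p+1$]
{An elementary classification of large automorphism groups of Riemann surfaces of genus $p+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky and Jones proved that, for $\lambda>6$ and all large primes $p$, the compact Riemann surfaces of genus $p+1$ with at least $\lambda p$ automorphisms fall into six families. We give a short proof of their theorem, including the enumeration of the surfaces, based on one covering argument and one transfer identity. It applies whenever $p>\max\{110,\,132/(\lambda-6)\}$. We also recover their bound $p\geq 17$ for $\lambda=8$.
\end{abstract}

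\maketitle

\section{\bf Introduction}

The Riemann--Hurwitz formula ties the order of a group $G$ acting on a compact Riemann surface of genus $g\geq 2$ to the factorisation of $g-1$. When $g-1$ is a prime $p$ it leaves so little freedom that the large groups can be listed. Accola [{\bf 2}] did this for $|G|\geq 8(g+1)$, and Belolipetsky and Jones [{\bf 3}] went on to treat $|G|\geq\lambda(g-1)$ for any $\lambda>6$. The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit lower bound for $p$. Here $\mathcal H$ is the hyperbolic plane, $\Gamma(l,m,n)$ is a triangle group, and $D_n$ is the dihedral group of order $2n$.

\begin{theorem}
Let $\lambda>6$, and let $p$ be a prime with
\begin{equation}\label{bound}
p>\max\Bigl\{110,\ \frac{132}{\lambda-6}\Bigr\}.
\end{equation}
Let $\mathcal S=\mathcal H/K$ be a compact Riemann surface of genus $g=p+1$, uniformised by a surface group $K$, and let $G=\Gamma/K\leq\Aut\mathcal S$ have order at least $\lambda(g-1)$.
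\begin{itemize}
\item[\rm(a)] The groups $\Gamma$ and $G$ are as in one row of the following table.
\[
\begin{array}{c|l|l|l|l}
 & |G| & \Gamma & G & \text{condition}\\ \hline
\mathrm{(i)} & 12(g-1) & \Gamma(2,6,6) & C_p\rtimes(C_6\times C_2) & p\equiv1 \bmod 3\\
\mathrm{(ii)} & 10(g-1) & \Gamma(2,5,10) & C_p\rtimes C_{10} & p\equiv1 \bmod 5\\
\mathrm{(iii)} & 8(g-1) & \Gamma(2,8,8) & C_p\rtimes C_8 & p\equiv1 \bmod 8\\
\mathrm{(iv)} & 8(g+3) & \Gamma(2,4,n),\ n=p+4 & C_{n/3}\,.\,S_4 & p\equiv2 \bmod 3\\
\mathrm{(v)} & 8(g+1) & \Gamma(2,4,n),\ n=2p+4 & C_{n/2}\,.\,D_4 & \\
\mathrm{(vi)} & 8g & \Gamma(2,4,n),\ n=4p+4 & C_n\,.\,C_2 &
\end{array}
\]
Here $X.Y$ denotes an extension of a normal subgroup $X$ by $Y$.
\item[\rm(b)] The group $G$ is the whole of $\Aut\mathcal S$, and $\Gamma$ is the normaliser of $K$ in $\PSL(2,{\bf R})$.
\item[\rm(c)] Every row whose condition is satisfied by $p$ occurs, and in each row $p$ determines $G$ up to isomorphism. Up to isomorphism, rows {\rm(i)} and {\rm(iii)} each contain two surfaces, which are mirror images (a chiral pair). Row {\rm(ii)} contains four surfaces, in two chiral pairs. Each of the other rows contains one surface.
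\end{itemize}
\end{theorem}

Our argument also yields the refinement for $\lambda=8$ given in [{\bf 3}].

\begin{theorem}
When $\lambda=8$, condition \eqref{bound} can be replaced by $p\geq17$.
\end{theorem}

The proof in [{\bf 3}] has two parts. When $p$ divides $|G|$ it decomposes the mod $p$ homology of a surface of genus $2$ and inspects a table of signatures. Otherwise it works through the possible cycle structures in several permutation representations, using Frobenius groups and Schur multipliers. The count of surfaces then rests on Singerman's list of maximal Fuchsian groups, on character calculations, and on the classification in [{\bf 11}]. Izquierdo, Jones and Reyes-Carocca [{\bf 9}], following [{\bf 10}], have extended the first part to all orders divisible by $p$, using homology and Broughton's list of actions in genus $2$. Conder, \v Sir\'a\v n and Tucker [{\bf 6}] have determined all orientably regular maps of genus $p+1$, by way of a classification of the maps with $|G|$ coprime to $g-1$. These later papers prove more than is needed for Theorem~1, and we use none of their results.

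We keep the division into two cases, but settle each with one short lemma. If $p$ divides $|G|$, the fact that the sphere is simply connected makes $G$ an extension of $C_p$ by an abelian group (Lemma~3). The surface is then determined by one number mod $p$. If $p$ does not divide $|G|$, a single transfer identity (Lemma~4) excludes the unwanted signatures and also supplies a defining relation for $G$. In both cases uniqueness comes out of the argument which identifies the group. For Theorem~1, the only substantial tools from finite group theory are the Sylow and Schur--Zassenhaus theorems and the transfer homomorphism.

Several ingredients are borrowed. The passage to a quotient of genus $2$ is taken from [{\bf 3}]. The use of transfer to bound a central cyclic subgroup appears in [{\bf 3}, \S4, Case D], following Conder and Kulkarni [{\bf 5}], and Schur's theorem on the centre plays a similar part in [{\bf 6}]. The subgroup $C\cap C^a$ of Lemma~4 is a standard device for regular maps with multiple edges; see for instance [{\bf 12}]. The metacyclic examples are studied in [{\bf 14}], [{\bf 3}] and [{\bf 9}]. Our contribution is the use of the two lemmas to replace the representation theory and the case analysis.

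\section{\bf Preliminaries}

Background on Riemann surfaces can be found in [{\bf 7}], and on finite groups in [{\bf 8}]. If $\mathcal S=\mathcal H/K$ then $\Aut\mathcal S\cong N(K)/K$, where $N(K)$ is the normaliser of $K$ in $\PSL(2,{\bf R})$. Suppose that $\mathcal S$ has genus $p+1$, that $G=\Gamma/K$, and that $\Gamma$ has signature $(h;m_1,\dots,m_r)$. The elliptic generators of $\Gamma$ keep their orders in $G$. Writing $\rho=|G|/p$, the Riemann--Hurwitz formula is
\begin{equation}\label{RH}
\frac2\rho=2h-2+\sum_{j=1}^r\Bigl(1-\frac1{m_j}\Bigr).
\end{equation}
As is well known, $\rho=84$ or $\rho\leq48$. If $\rho>6$, the right side of \eqref{RH} is less than $1/3$. This forces $h=0$ and $r\leq 4$, and the periods are either $(2,2,2,n)$ with $3\leq n\leq5$, or
\begin{equation}\label{tri}
(l,m,n)\quad\text{with}\quad l\leq m\leq n,\qquad \frac1l+\frac1m+\frac1n>\frac23 .
\end{equation}

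In the latter case we may conjugate $\Gamma$ to a fixed triangle group
\[
\Gamma(l,m,n)=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1^l=\gamma_2^m=\gamma_3^n=\gamma_1\gamma_2\gamma_3=1\rangle ,
\]
whose generators are the anticlockwise rotations through $2\pi/l$, $2\pi/m$, $2\pi/n$ about the vertices $v_1,v_2,v_3$ of a triangle. Their images in a quotient will be called $a,b,c$. Any two of these generate the quotient. The same presentation defines the finite groups
\[
\Gamma(2,4,1)\cong C_2,\quad \Gamma(2,4,2)\cong D_4,\quad \Gamma(2,4,3)\cong S_4,\quad \Gamma(2,5,3)\cong A_5 .
\]

The group $\AGL_1(p)$ consists of the maps $x\mapsto\beta x+s$ of ${\bf F}_p$ with $\beta\neq0$. We call $\beta$ the {\it multiplier}; it is the factor by which the map acts by conjugation on the translations. If $\beta\neq1$, the map has exactly one fixed point and has the same order as $\beta$. For $r$ dividing $p-1$, let $G_{p,r}$ be the subgroup defined by $\beta^r=1$.

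Finally, if $C$ is an abelian subgroup of index $e$ in a finite group $H$, the {\it transfer} is a homomorphism $V:H\to C$ such that $V(z)=z^e$ for every $z\in C$ which is central in $H$ [{\bf 8}, chapter IV].

\section{\bf Existence results}

In this section $p$ is any odd prime satisfying the condition in the relevant row of Theorem~1.

\medskip

\noindent{\it Examples\/} (i), (ii), (iii). Let $\Gamma=\Gamma(2,m,n)$ be as in the table. In (i) and (ii) let $\Delta$ be the commutator subgroup $\Gamma'$. In (iii) let $\Delta$ be the normal closure of $\gamma_1\gamma_2^4$. Then $\Gamma/\Delta$ is $C_6\times C_2$, $C_{10}$ or $C_8$ respectively. Each $\gamma_j$ keeps its order in this quotient, so $\Delta$ is a surface group, and its genus is $2$ by the Riemann--Hurwitz formula.

Let $U\subset{\bf F}_p^*$ consist of the elements of order $3$ or $6$ in (i), of order $5$ in (ii), and of order $8$ in (iii). The congruence on $p$ gives $|U|=4$. For $\beta\in U$ define $\varphi_\beta:\Gamma\to\AGL_1(p)$ by
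\begin{equation}\label{phi}
\gamma_1:x\mapsto-x,\qquad \gamma_2:x\mapsto\beta(x-1)+1 .
\end{equation}
This respects the relations, because $\gamma_2$ and $\gamma_3$ receive multipliers $\beta$ and $-1/\beta$, which differ from $1$ and have orders dividing $m$ and $n$. The multiplier is trivial on $\Delta$, so $\Delta$ acts by translations. It acts non-trivially, since it contains $\Gamma'$ and the two maps in \eqref{phi} do not commute. Hence
\[
K_\beta=\Delta\cap\ker\varphi_\beta
\]
is normal in $\Gamma$ and has index $p$ in $\Delta$, and $\mathcal S_\beta=\mathcal H/K_\beta$ has genus $p+1$.

The group $\Gamma/K_\beta$ is an extension of $C_p$ by $\Gamma/\Delta$, split by the stabiliser of $0$. Its multipliers form the group $\langle-1,\beta\rangle$, of order $6$, $10$ or $8$. Thus for every $\beta\in U$ it is isomorphic to $G_{p,6}\times C_2$, $G_{p,10}$ or $G_{p,8}$ respectively.

\medskip

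\noindent{\it Examples\/} (iv), (v), (vi). The first two of these are due to Accola [{\bf 1}] and Maclachlan [{\bf 13}]. Let $\Gamma=\Gamma(2,4,n)$ with $n$ as in the table, and put
\[
(d,k,u)=(8,3,-1),\quad(4,2,-1),\quad(2,1,\tfrac n2-1)
\]
respectively, so that $k$ divides $n$ and $d(n-4)=8p$. Let $E=\Gamma/K_0$ be defined by the one further relation
\begin{equation}\label{rel}
(c^k)^a=c^{ku}.
\end{equation}
Then $\langle c^k\rangle$ is normal in $E$ with quotient $\Gamma(2,4,k)$, which has order $dk$. So $|E|\leq dn$. We exhibit an image of $E$ of order at least $dn$ in which $a,b,c$ have orders $2,4,n$.

In (iv) and (v), take $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $D_n\times\Gamma(2,4,k)$. Here $a_1,b_1$ are reflections whose product has order $n$, and $a_2,b_2$ are the first two standard generators of $\Gamma(2,4,k)$. The element $c=(ab)^{-1}$ has order $n$, and $c^k$ lies in the first factor, where $a$ inverts it. The group $\langle a,b\rangle$ maps onto $\Gamma(2,4,k)$ with $c^k$ in the kernel, so its order is at least $dn$.

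In (vi) we have $u^2\equiv1$ mod $n$, since $4$ divides $n$. We can therefore form $\langle c\rangle\rtimes\langle a\rangle\cong C_n\rtimes C_2$ with $c^a=c^u$. Since $(ca)^2=c^{n/2}$, the element $b=(ca)^{-1}$ has order $4$.

In each case it follows that $|E|=dn$, that $E$ is an extension of $C_{n/k}$ by $\Gamma(2,4,k)$, and that $K_0$ is a surface group. Its genus is $1+d(n-4)/8=p+1$.

\section{\bf Proof of Theorem 1(a)}

We prove that $K$ is one of the groups $K_\beta$ or $K_0$ of Section~3. The bound \eqref{bound} is needed only for the three assertions labelled (A1), (B1) and (B2). Everywhere else $p\geq17$ is enough.

\medskip

\noindent{\it Case A\/}: $p$ divides $|G|$. Let $P\leq G$ have order $p$. If $P$ has $f$ fixed points and $\mathcal T=\mathcal S/P$ has genus $h$, then
\[
2p=p(2h-2)+f(p-1).
\]
So $p$ divides $f$, and $f\geq p$ would give $p\leq5$. Hence $f=0$ and $h=2$. In particular, every element of order $p$ acts without fixed points, and the periods of $\Gamma$ are prime to $p$. Since $\rho\leq84<p$, Sylow's theorems give:
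\begin{itemize}
\item[(A1)] {\it $P$ is a normal Sylow $p$-subgroup of $G$.}
\end{itemize}

By the Schur--Zassenhaus theorem, $G=P\rtimes Q$ with $|Q|=\rho$. The group $Q\cong G/P$ acts faithfully on $\mathcal T$, with the same signature as $G$ on $\mathcal S$. If we identify the cosets of $Q$ with $P\cong{\bf F}_p$, then $G$ acts on them by affine maps, with $P$ as the group of translations. The kernel of this action is the centraliser $M$ of $P$ in $Q$, and $Q/M\leq{\bf F}_p^*$ is cyclic.

\begin{lemma}
The group $M$ has order at most $2$, and $Q$ is abelian.
\end{lemma}

\begin{proof}
If $1\neq x\in P$ and $y\in M$, then $xy$ has order divisible by $p$, so it fixes no point of $\mathcal S$. Thus $P$ acts freely on $\mathcal S/M$, and $\mathcal S/M\to\mathcal T/M$ is a connected unbranched covering of degree $p$. Therefore $\mathcal T/M$ is not a sphere.

Suppose that $|M|>2$. Then $\mathcal T/M$ must be a torus, and $2=|M|\sum(1-1/e_j)$, where the $e_j$ are the periods of $M$ on $\mathcal T$. Each term of the sum is at least $1/2$. So there is exactly one period $e_1$, and $|M|\leq4$, which makes $M$ abelian. But the elliptic generator of a group of signature $(1;e_1)$ is a commutator, so it cannot keep its order in $M$.

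Hence $|M|\leq2$. It follows that $M$ is central in $Q$, and since $Q/M$ is cyclic, $Q$ is abelian.
\end{proof}

An abelian group generated by involutions has exponent $2$, so the signature is not $(2,2,2,n)$, and \eqref{tri} holds. Since $Q$ is abelian and is generated by any two of $a,b,c$, the indices $i=\rho/m$ and $j=\rho/n$ of $\langle b\rangle$ and $\langle c\rangle$ in $Q$ divide $l$. Formula \eqref{RH} becomes
\[
\rho\,(1-1/l)=2+i+j,\qquad i\geq j .
\]
For $l=2$, the pairs $(i,j)=(2,2),(2,1),(1,1)$ give $\rho=12,10,8$ and the signatures of rows (i), (ii), (iii).

No larger $l$ is possible. For $l=3$ and $\rho>6$ the equation gives $(3,3,9)$ or $(3,4,4)$, while for $l\geq4$ condition \eqref{tri} gives $(4,4,4)$ or $(4,4,5)$. In an abelian group each of the orders of $a,b,c$ divides the least common multiple of the other two, and this leaves only $(4,4,4)$. There $|Q|=8$, so at most one involution of $Q$ is a square. Thus $a^2=b^2=c^2$ in $Q$, contradicting $(abc)^2=1$.

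The inverse image of $P$ in $\Gamma$ is now the group $\Delta$ of Section~3. Indeed, in (i) and (ii) we have $|\Gamma:\Gamma'|=\rho$, and in (iii) we have $Q=\langle b\rangle$, so that $a=b^4$ in $Q$.

It remains to identify the affine action of $G$. If one of $a,b,c$ had multiplier $1$, it would be a translation of order prime to $p$ and would act trivially. The image of $G$ would then be generated by a single element of order prime to $p$, which is absurd. So the multipliers of $a,b,c$ are $-1,\beta,-1/\beta$ with $\beta\neq\pm1$ and $\beta^m=1$, and in (iii) we also have $\beta^4=-1$. This forces the stated congruence on $p$, and $\beta\in U$.

Since $G$ is transitive, the fixed points of $a$ and $b$ are distinct. After an affine change of coordinate they are $0$ and $1$, and the action is $\varphi_\beta$. Hence $K\leq K_\beta$. Both groups have index $p$ in $\Delta$, so $K=K_\beta$.

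\medskip

\noindent{\it Case B\/}: $p$ does not divide $|G|$. The signature $(2,2,2,n)$ would give $(n-2)|G|=4np$ with $n-2\leq3$, which is impossible. So \eqref{tri} holds, and \eqref{RH} can be written
\begin{equation}\label{delta}
\delta\,|G|=2lmnp,\qquad\text{where}\quad \delta=lmn-lm-ln-mn .
\end{equation}
Thus $p$ divides $\delta$. We claim:
\begin{itemize}
\item[(B1)] {\it $l=2$ and $m\leq5$.}
\end{itemize}
Otherwise $1/l+1/m\leq2/3$. Then $2/\lambda\geq2/\rho\geq1/3-1/n$, that is, $n\leq3\lambda/(\lambda-6)$. By \eqref{tri} we have $1/l+2/m>2/3$, which implies $lm\leq22$. Hence
\[
p\leq\delta=\frac{2lmn}{\rho}\leq\frac{132}{\lambda-6},
\]
contrary to \eqref{bound}. This proves (B1).

Let $C=\langle c\rangle$ and $d=|G:C|$, and write $\delta=tp$. Then \eqref{delta} becomes
\begin{equation}\label{dt}
tp=(m-2)n-2m,\qquad dt=4m .
\end{equation}
Put
\[
Z=C\cap C^a,\qquad H=C_G(Z),\qquad k=|C:Z|,\qquad e=|H:C| .
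\]

\begin{lemma}
The subgroup $Z$ is normal in $G$, and $|G:H|\leq2$. Moreover $k\leq e$, and
\[
(zz^a)^{em}=1\quad\text{for all }z\in Z .
\]
\end{lemma}

\begin{proof}
The involution $a$ interchanges the abelian groups $C$ and $C^a$. So $Z$ is normalised by $a$, and is centralised by $C$ and $C^a$. As $G=\langle a,c\rangle$, both $Z$ and $H$ are normal, and $G/H$ is generated by the image of $a$. The set $CC^a\subseteq H$ has $nk$ elements, so $k\leq e$.

Let $V:H\to C$ be the transfer, and write $z=c^j$. Since $zz^a=c^j(c^a)^j$ lies in $Z$, which is central in $H$, we have
\[
(zz^a)^e=V(zz^a)=V(cc^a)^j .
\]
Finally $cc^a=(ca)^2=b^{-2}$ has order dividing $m$.
\end{proof}

Next we claim:
\begin{itemize}
\item[(B2)] {\it $Z$ is not central in $G$.}
\end{itemize}
If it were, then $e=d$, and Lemma~4 would show that $|Z|$ divides $2dm$. It also divides $n$, and it is prime to $p$. By \eqref{dt},
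\[
4mp=d(m-2)n-2dm\qquad\text{and}\qquad 2tp=2(m-2)n-4m .
\]
The first equation shows that $|Z|$ divides $4m$, and the second then gives
\begin{equation}\label{central}
|Z|\text{ divides }2t,\qquad n=k|Z|\leq d|Z|\leq8m .
\end{equation}
So $p\leq8m(m-2)-2m\leq110$, contrary to \eqref{bound}. This proves (B2).

Thus $H$ has index $2$. It contains $c$ but not $a$, and hence not $b$. Therefore $m$ is even, and so $m=4$. Now $d=2e$, and \eqref{dt} gives $e(n-4)=4p$, so $e=1$, $2$ or $4$.

If $e=1$, then $n=4p+4$ and $C$ is normal, say $c^a=c^u$. The element $c^{1+u}=b^{-2}$ has order $2$, so $u\equiv n/2-1$ mod $n$.

If $e>1$, then $k>1$, because $G/Z$ is a quotient of $\Gamma(2,4,k)$ of order $2ek$ and $|\Gamma(2,4,1)|=2$. Recall that $k\leq e$. For $e=2$ we get $n=2p+4$ and $k=2$. For $e=4$ the number $n=p+4$ is odd, so its divisor $k$ is $3$, and $p\equiv2$ mod $3$. In both cases $|Z|=n/k$ is odd and $em$ is a power of $2$. Lemma~4 therefore gives $z^a=z^{-1}$ for all $z\in Z=\langle c^k\rangle$.

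For $e=4,2,1$ we have now obtained the parameters and the relation \eqref{rel} of Examples (iv), (v), (vi) respectively. Hence $K_0\leq K$. Both groups have index $dn$ in $\Gamma$, so $K=K_0$. This completes the proof of Theorem~1(a).

\section{\bf Proof of Theorem 1(b) and (c)}

Every order in the table is at most $12p$. Applying (a) to $\Aut\mathcal S$ gives $|\Aut\mathcal S|\leq12p<2|G|$. Hence $G=\Aut\mathcal S$ and $\Gamma=N(K)$, which is (b).

For (c), note that \eqref{bound} implies the corresponding bound for $\lambda=8$, and that every order in the table is at least $8p$. So (a) and (b) apply to all the surfaces in all six rows. Section~3 shows that each row occurs, and Section~4 shows that $K=K_\beta$ or $K_0$. This determines $G$ in every row, and $\mathcal S$ in rows (iv), (v) and (vi). It remains to compare the four surfaces $\mathcal S_\beta$ in each of the first three rows.

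Take any point of $\mathcal S_\beta$ whose stabiliser in $\Aut\mathcal S_\beta$ has order $m$. The automorphism rotating about this point through $2\pi/m$ acts on the unique subgroup of order $p$ with some multiplier. The set of multipliers obtained in this way is an isomorphism invariant of $\mathcal S_\beta$. The rotations in question are the conjugates of $b$, together with those of $c$ when $n=m$. So the invariant is $\{\beta\}$ in row (ii), and $\{\beta,-1/\beta\}$ in rows (i) and (iii).

An isometry of $\mathcal H$ which normalises $\Gamma$ permutes the groups $K_\beta$, by Section~4, and its effect can be read off from the multiplier of $\gamma_2$. When $n=m$, a quarter-turn about $v_1$ takes $v_2$ to $v_3$. It commutes with $\gamma_1$ and conjugates $\gamma_2$ to $\gamma_3$, so it normalises $\Gamma$ and gives $\mathcal S_\beta\cong\mathcal S_{-1/\beta}$. In all three rows the reflection in the side $v_1v_2$ inverts $\gamma_1$ and $\gamma_2$, so $\mathcal S_{1/\beta}$ is the mirror image of $\mathcal S_\beta$.

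Since $\beta^4\neq1$, the numbers $\beta$, $-1/\beta$, $1/\beta$, $-\beta$ are distinct. Rows (i) and (iii) therefore each consist of one chiral pair, and row (ii) of two. This completes the proof of Theorem~1.

\section{\bf The case where $\lambda=8$}

To prove Theorem~2 we need only establish (A1), (B1) and (B2) when $\rho\geq8$ and $p\geq17$. The rest of Sections~4 and~5 then applies unchanged. We use Burnside's transfer theorem [{\bf 8}, IV.2.6] in the following form.

\begin{lemma}
Let a finite group $F$ have a Sylow subgroup $R$ of prime order $q$, and no quotient of order $q$. Then $N_F(R)\neq C_F(R)$. Consequently the number $\nu\equiv1$ {\rm mod} $q$ of conjugates of $R$ is a proper divisor of $|F|/q$.
\end{lemma}

\noindent{\it Proof of\/} (A1). A subgroup of order $p^2$ would act freely on $\mathcal S$, so $p^2$ would divide $2p$. Hence $P$ is a Sylow subgroup. Lemma~5 applies, since $G$ is generated by elements of order prime to $p$.

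Suppose that $P$ is not normal, so that $\nu\geq p+1\geq18$. If $\rho\leq48$, then $\nu\leq24$, which forces $\nu=p+1$ and $\rho=2\nu$. If $\rho=84$, then $\nu\in\{21,28,42\}$, which forces $\nu=42$ and $p=41$. In either case $\nu=p+1$ and $|G|=2p(p+1)$, so $N_G(P)\cong D_p$ and $C_G(P)=P$.

We now count pairs of involutions, in the manner of Brauer and Fowler [{\bf 4}]. The group $N_G(P)$ permutes the other $p$ conjugates of $P$ transitively, so each of its involutions fixes exactly one of them. Thus an involution normalises at most two conjugates of $P$, and the number $w$ of involutions in $G$ satisfies $w\geq p(p+1)/2=|G|/4$.

Every $x\neq1$ has $|C_G(x)|\leq2(p+1)$, since $C_G(x)$ is either a conjugate of $P$ or of order prime to $p$. If $x=ss'$ with $s,s'$ involutions, then $s$ inverts $x$, so there are at most $|C_G(x)|$ such pairs. Therefore
\[
w(w-1)<2(p+1)|G|\leq8(p+1)w .
\]
Hence $p(p+1)/2\leq w\leq8(p+1)$, and $p\leq16$, a contradiction.

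\medskip

\noindent{\it Proof of\/} (B1) {\it and\/} (B2). We have $1/l+1/m+1/n\geq3/4$. Suppose first that (B1) fails. Either $(l,m)=(2,6)$ or $(3,3)$, where $n\leq12$ and $\delta$ divides $12(n-3)$, or the signature is one of
\[
(2,7,7),\ (2,7,8),\ (2,7,9),\ (2,8,8),\ (3,4,4),\ (3,4,5),\ (3,4,6),\ (4,4,4),
\]
where $\delta=21,26,31,32,8,13,18,16$. As $p$ divides $\delta$, only $(2,7,9)$ is possible, with $|G|=252$.

Suppose next that (B1) holds and (B2) fails, so that \eqref{dt} and \eqref{central} apply. If $n$ is odd and $t\leq2$, then $Z=1$ and $n\leq d$.
\begin{itemize}
\item For $m=3$ we have $tp\leq18$, so $t=1$, $n=23$ and $d=12$. This contradicts $n\leq d$.
\item For $m=4$ we have $tp=2n-8\leq56$, so $t=2$, $n=p+4$ and $d=8$. This again contradicts $n\leq d$.
\item For $m=5$ we have $n\leq20$ and $tp=3n-10$. Either $n\in\{9,11,13,17,19\}$, $d=20$ and $Z=1$, or $n=16$ and $d=10$. In the latter case $k\leq10$, so $c^8\in Z$.
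\end{itemize}

To the remaining possibilities we apply Lemma~5, with the following choices.
\[
\begin{array}{l|c|c|c}
\text{signature} & F & q & |F|/q\\ \hline
(2,5,n),\ n=11,13,17,19 & G & n & 20\\
(2,5,16) & G/\langle c^8\rangle & 5 & 16\\
(2,7,9) & G & 7 & 36\\
(2,5,9) & G & 5 & 36
\end{array}
\]
In each row $q$ is one of the periods and is prime to the other two, so $F$ has no quotient of order $q$. Also $\nu>1$, since otherwise $F/R$ would be generated by $a$ and have order at most $2$. In the first three rows no proper divisor $\nu>1$ of $|F|/q$ is congruent to $1$ mod $q$.

In the last row we must have $\nu=6$. Since $S_6$ has no element of order $9$, the element $c^3$ acts trivially on the six Sylow $5$-subgroups. The image of $G$ in $S_6$ is then a non-trivial quotient of $\Gamma(2,5,3)\cong A_5$, so it has order $60$, and the kernel is $\langle c^3\rangle$. This normal subgroup lies in $C\cap C^a=Z=1$, a contradiction. Theorem~2 is proved.

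\medskip

Comparing the orders in the table now gives [{\bf 3}, Theorem 2]. For a prime $p\geq17$, the largest group of automorphisms in genus $p+1$ has order $12p$ if $p\equiv1$ mod $3$, order $10p$ if $p\equiv11$ mod $15$, and order $8(p+4)$ otherwise.

\bigskip\bigskip

\centerline{REFERENCES}

\bigskip

\begin{list}{}{\setlength{\itemsep}{3pt}\setlength{\leftmargin}{22pt}\setlength{\labelwidth}{18pt}}

\item[{\bf 1.}] R.~D.~M.~Accola. On the number of automorphisms of a closed Riemann surface. {\it Trans. Amer. Math. Soc.} {\bf 131} (1968), 398--408.

\item[{\bf 2.}] R.~D.~M.~Accola. {\it Topics in the Theory of Riemann Surfaces}. Lecture Notes in Math. {\bf 1595} (Springer, 1994).

\item[{\bf 3.}] M.~Belolipetsky and G.~A.~Jones. Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime. {\it Glasgow Math. J.} {\bf 47} (2005), 379--393. Section and theorem numbers refer to arXiv:math/0306106.

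\item[{\bf 4.}] R.~Brauer and K.~A.~Fowler. On groups of even order. {\it Ann. of Math.} (2) {\bf 62} (1955), 565--583.

\item[{\bf 5.}] M.~D.~E.~Conder and R.~S.~Kulkarni. Infinite families of automorphism groups of Riemann surfaces. In {\it London Math. Soc. Lecture Note Ser.} {\bf 173} (Cambridge University Press, 1992), 47--56.

\item[{\bf 6.}] M.~D.~E.~Conder, J.~\v Sir\'a\v n and T.~W.~Tucker. The genera, reflexibility and simplicity of regular maps. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 343--364.

\item[{\bf 7.}] H.~M.~Farkas and I.~Kra. {\it Riemann Surfaces}. Grad. Texts in Math. {\bf 71} (Springer, 1980).

\item[{\bf 8.}] B.~Huppert. {\it Endliche Gruppen I\/} (Springer, 1967).

\item[{\bf 9.}] M.~Izquierdo, G.~A.~Jones and S.~Reyes-Carocca. Groups of automorphisms of Riemann surfaces and maps of genus $p+1$ where $p$ is prime. {\it Ann. Fenn. Math.} {\bf 46} (2021), 839--867.

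\item[{\bf 10.}] M.~Izquierdo and S.~Reyes-Carocca. A note on large automorphism groups of compact Riemann surfaces. arXiv:1811.08371.

\item[{\bf 11.}] G.~A.~Jones and D.~B.~Surowski. Regular cyclic coverings of the Platonic maps. {\it European J. Combin.} {\bf 21} (2000), 333--345.

\item[{\bf 12.}] C.~H.~Li and J.~\v Sir\'a\v n. Regular maps whose groups do not act faithfully on vertices, edges, or faces. {\it European J. Combin.} {\bf 26} (2005), 521--541.

\item[{\bf 13.}] C.~Maclachlan. A bound for the number of automorphisms of a compact Riemann surface. {\it J. London Math. Soc.} {\bf 44} (1969), 265--272.

\item[{\bf 14.}] M.~Streit and J.~Wolfart. Characters and Galois invariants of regular dessins. {\it Rev. Mat. Complut.} {\bf 13} (2000).

\end{list}

\end{document}
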